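\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\im{\operatorname{Im}}
\def\logarea{\operatorname{logarea}}
\begin{document}
\title{A short proof of Bergweiler's criteria for Julia sets and escaping sets of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Bergweiler's criteria for an entire function to have an escaping set and a Julia set of positive measure from one elementary inequality for the preimages of a point. The proof also shows that the growth conditions on $|f|$ in these criteria can be relaxed to $|f|\geq 1$.
\end{abstract}

\section{Introduction and results}\label{intro}
For a transcendental entire function $f$ we write $f^k$ for its $k$-th iterate. The plane splits into the \emph{Fatou set} $F(f)$, the largest open set on which $(f^k)$ is normal, and the \emph{Julia set} $J(f)$. The points whose orbits tend to $\infty$ make up the \emph{escaping set} $I(f)$. Background on these sets can be found in~\cite{Bergweiler1993,BergweilerRempe}.

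McMullen~\cite{McMullen} proved that $I(f)$ and $J(f)$ have positive Lebesgue measure when $f(z)=\sin(\alpha z+\beta)$ and $\alpha\neq0$. His construction, which relies on distortion estimates, was later carried over to many other functions~\cite{Aspenberg,Chyzhykov,Sixsmith,Wolff}. Bergweiler~\cite{Bergweiler2018} took another route and obtained general criteria by estimating the area of preimages directly. In this note we simplify the proofs of these criteria and weaken their hypotheses.

Let $\Delta=\{z\colon |z|\geq1\}$. The \emph{logarithmic area} of a measurable set $S\subset\Delta$ is
\[
\logarea S=\int_S\frac{dx\,dy}{|z|^2}.
\]
It is finite for bounded $S$ and infinite for $S=\Delta$. Let $n(r,a)$ count the solutions of $f(z)=a$ with $|z|\leq r$, and let $n(r)=\max_{a\in\C}n(r,a)$.

\begin{theorem}\label{t1}
Let $f$ be a transcendental entire function such that, for some $\varepsilon>0$,
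\begin{equation}\label{h1}
\logarea\left\{z\in\Delta\colon \left|\frac{zf'(z)}{f(z)}\right|<n(|z|)^{1/2+\varepsilon}\ \text{or}\ |f(z)|<1\right\}<\infty.
\end{equation}
Then $\Delta\setminus I(f)$ has finite logarithmic area. If all components of $F(f)$ are simply connected, then so has $\Delta\setminus(I(f)\cap J(f))$.
\end{theorem}

In particular $I(f)$, and in the second case $I(f)\cap J(f)$, has positive Lebesgue measure. Theorem~\ref{t1} contains the general criterion~\cite[Theorem~1.3]{Bergweiler2018}, which has $|f(z)|<(1+\varepsilon)|z|$ in place of $|f(z)|<1$ in~\eqref{h1}.

For the second criterion, let $M(r)=\max_{|z|=r}|f(z)|$. The \emph{order} of $f$ is the infimum of the $\beta>0$ for which $M(r)\leq\exp(r^\beta)$ for all large~$r$. Take $R>0$ with $M(r)>r$ for $r\geq R$, and let $M^k$ be the $k$-th iterate of~$M$. A point $z$ belongs to the \emph{fast escaping set} $A(f)$ of Bergweiler and Hinkkanen~\cite{Hinkkanen} if there is an $\ell\in\N$ with $|f^{\ell+k}(z)|\geq M^k(R)$ for all $k\in\N$. This subset of $I(f)$ does not depend on~$R$.

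\begin{theorem}\label{t2}
Let $f$ be an entire function of order $\rho<\infty$ such that, for some $\varepsilon>0$,
\begin{equation}\label{h2}
\logarea\left\{z\in\Delta\colon \left|\frac{zf'(z)}{f(z)}\right|<|z|^{\rho/2+\varepsilon}\ \text{or}\ |f(z)|<1\right\}<\infty.
\end{equation}
Then both conclusions of Theorem~\ref{t1} hold, even with $A(f)$ in place of $I(f)$.
\end{theorem}

No polynomial satisfies~\eqref{h2}, so $f$ is transcendental here too. Theorem~\ref{t2} contains both Theorem~1.1 and Theorem~1.2 of~\cite{Bergweiler2018}. There the last inequality in~\eqref{h2} reads $|f(z)|<(1+\varepsilon)|z|$ for the result on $I(f)$, and $|f(z)|<\exp(|z|^\varepsilon)$ for the result on $A(f)$. The remaining criterion of that paper follows as well; see Remark~\ref{r1}. We do not repeat its applications to Poincar\'e functions and to the Weierstra{\ss} $\sigma$-function.

As an illustration, if $|\im z|\geq1$, then $|\sin z|\geq\sinh1>1$ and $|\cot z|\geq\tanh1$. So for $f(z)=\sin z$ and $\varepsilon=1/4$ the set in~\eqref{h2} lies, apart from a bounded part, in the strip $|\im z|<1$. Its logarithmic area is therefore finite.

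The plan of pulling back an exceptional set and summing a geometric series is taken from~\cite{Bergweiler2018}. The simplification lies in how it is carried out. In~\cite{Bergweiler2018} the plane is cut into annuli on which $n(|z|)$ lies between consecutive powers of~$2$. An integral is estimated on each of them, the estimates are summed, and a large disk is removed to make the sum small. We need neither the annuli nor the disk. Instead we order the preimages of a single point by modulus and note that the $j$-th one satisfies $n(|z|)\geq j$. This gives the inequality~\eqref{key} below, which controls the area of the exceptional orbits and also forces almost all other orbits to escape. For the Julia set, the Schwarz lemma and the one-quarter theorem take the place of an argument with Montel's theorem. For finite order, Jensen's formula replaces Nevanlinna's first fundamental theorem, and a one-line induction replaces the comparison of iterated exponentials in~\cite[Lemma~2.1]{Bergweiler2018}. No result of~\cite{Bergweiler2018} is used. Further related work is discussed in Remarks~\ref{r3} and~\ref{r4}.

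\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{proofs}
We write $L(z)=|zf'(z)/f(z)|$. Then $L^2$ is the Jacobian of $f$ with respect to logarithmic area. So if $B\subset\Delta$ is a Borel set with $f(B)\subset\Delta$ on which $f'$ has no zeros, the substitution $w=u+iv=f(z)$ gives
\begin{equation}\label{cv}
\logarea B=\int_\Delta\ \sum_{z\in B,\ f(z)=w}\frac{1}{L(z)^2}\ \frac{du\,dv}{|w|^2}.
\end{equation}
This is the usual change of variables, applied to countably many disjoint pieces of $B$ on which $f$ is injective.

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $c=\sum_{j=1}^\infty j^{-1-\varepsilon}$ and
\[
G=\left\{z\in\Delta\colon |f(z)|\geq1\ \text{and}\ L(z)^2\geq 2c\,n(|z|)^{1+\varepsilon}\right\}.
\]
Since $f$ is transcendental, $n(r)\to\infty$. Hence $\logarea(\Delta\setminus G)<\infty$ by~\eqref{h1}.

Given $w\in\Delta$, list its preimages in $G$ as $z_1,z_2,\dots$ with $|z_1|\leq|z_2|\leq\cdots$. Then $n(|z_j|)\geq j$, and so
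\begin{equation}\label{key}
\sum_{z\in G,\ f(z)=w}\frac{1}{L(z)^2}\leq\frac1{2c}\sum_{j=1}^\infty\frac{1}{j^{1+\varepsilon}}=\frac12.
\end{equation}
For a Borel set $S\subset\Delta$ let $S_0=S$ and $S_{k+1}=G\cap f^{-1}(S_k)$. By~\eqref{cv} and~\eqref{key} we have $\logarea S_{k+1}\leq\frac12\logarea S_k$, whence
\begin{equation}\label{sum}
\sum_{k=0}^\infty\logarea S_k\leq2\logarea S.
\end{equation}

Let $T$ be the set of $z$ with $f^k(z)\in G$ for all $k\geq0$. As $f(G)\subset\Delta$, an orbit can leave $G$ only by entering $\Delta\setminus G$. For $S=\Delta\setminus G$ we thus have $\Delta\setminus T=\bigcup_k S_k$, and~\eqref{sum} gives
\begin{equation}\label{T}
\logarea(\Delta\setminus T)\leq2\logarea(\Delta\setminus G)<\infty.
\end{equation}
For any $S$, a point $z\in T$ lies in $S_k$ exactly when $f^k(z)\in S$. So~\eqref{sum} and the Borel--Cantelli lemma show the following.
\begin{itemize}
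\item[$(*)$] If $\logarea S<\infty$, then almost every $z\in T$ satisfies $f^k(z)\notin S$ for all large~$k$.
\end{itemize}
Taking $S=\{z\colon1\leq|z|\leq m\}$ for $m\in\N$, we see that almost every point of $T$ is in $I(f)$. With~\eqref{T} this proves the first conclusion.

For the second it suffices to show that $T\subset J(f)$. Fix $a\in J(f)$, and suppose that a disk $D$ with center $z\in T$ and radius $r$ lies in $F(f)$. Let $\varphi_k$ map the unit disk conformally onto the component of $F(f)$ containing $f^k(D)$, with $\varphi_k(0)=f^k(z)$. The Schwarz lemma for $\varphi_k^{-1}\circ f^k$ and Koebe's one-quarter theorem for $\varphi_k$ give
\[
r|(f^k)'(z)|\leq|\varphi_k'(0)|\leq4|f^k(z)-a|\leq4(1+|a|)|f^k(z)|.
\]
But $L^2\geq2$ on $G$, so that $|z(f^k)'(z)/f^k(z)|=\prod_{j=0}^{k-1}L(f^j(z))\geq2^{k/2}$ by the chain rule. For large $k$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
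We first bound $n(r)$. Fix $b_1,b_2$ with $|f(b_1)-f(b_2)|\geq2$ and let $r\geq\max\{|b_1|,|b_2|\}$. If $n(r,a)>0$, then $|a|\leq M(r)$, and $|f(b)-a|\geq1$ for some $b\in\{b_1,b_2\}$. The points counted by $n(r,a)$ are within distance $2r$ of~$b$. Jensen's formula for $f-a$ on the disk $|z-b|\leq2er$ therefore gives $n(r,a)\leq\log(2M(7r))$.

It follows that there is a $\delta>0$ with $n(r)^{1+2\delta}\leq r^{\rho+\varepsilon}$ for large~$r$. By~\eqref{h2} there is thus a Borel set $W\subset\Delta$ of finite logarithmic area such that
\begin{equation}\label{good}
|f(z)|\geq1\quad\text{and}\quad L(z)^2\geq|z|^\varepsilon\, n(|z|)^{1+2\delta}\quad\text{for }z\in\Delta\setminus W.
\end{equation}
In particular,~\eqref{h1} holds with $\delta$ in place of~$\varepsilon$, and the previous proof applies. It remains to show that almost every point of the resulting set $T$ is in $A(f)$.

Let $B=\{z\in\Delta\setminus W\colon\log|f(z)|<|z|^{\varepsilon/2}\}$. Again order the preimages $z_j\in B$ of a point $w\in\Delta$ by modulus. Then $L(z_j)^2\geq\max\{1,\log^2|w|\}\,j^{1+2\delta}$ by~\eqref{good}, and~\eqref{cv} yields
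\[
\logarea B\leq\sum_{j=1}^\infty\frac1{j^{1+2\delta}}\int_\Delta\frac{du\,dv}{|w|^2\max\{1,\log^2|w|\}}<\infty.
\]
We apply $(*)$ to $S=B\cup W$. Thus for almost every $z\in T$ the points $\zeta_k=f^k(z)$ tend to $\infty$ and satisfy $\log|\zeta_{k+1}|\geq|\zeta_k|^{\varepsilon/2}$ for large~$k$.

Choose $q>1$ so that $\beta=q\varepsilon/4$ exceeds~$\rho$. Then choose $R>1$ so that $R^\beta\geq q$ and $r<M(r)\leq\exp(r^\beta)$ for $r\geq R$. If $k$ is large, $r\geq R$ and $|\zeta_k|\geq r^q$, then
\[
\log|\zeta_{k+1}|\geq r^{2\beta}\geq qr^\beta\geq q\log M(r),
\]
that is, $|\zeta_{k+1}|\geq M(r)^q$. Starting from a large $\ell$ with $|\zeta_\ell|\geq R^q$, we obtain $|\zeta_{\ell+k}|\geq M^k(R)^q\geq M^k(R)$ for all $k\in\N$. Hence $z\in A(f)$.
\end{proof}

\section{Remarks}\label{remarks}
\begin{remark}\label{r1}
Suppose that the critical and finite asymptotic values of a transcendental entire function $f$ form a bounded set. By an estimate of Eremenko and Lyubich~\cite[Lemma~1]{Eremenko}, in the form given in~\cite[Lemma~2]{Bergweiler1995}, there is then a $K>0$ with $4\pi L(z)\geq\log(|f(z)|/K)$ whenever $f(z)\neq0$. If $f$ has order $\rho<\infty$ and $|f(z)|\geq\exp(|z|^{\rho/2+\varepsilon})$ on $\Delta$ outside a set of finite logarithmic area, then~\eqref{h2} holds with $\varepsilon/2$ in place of~$\varepsilon$. So $\logarea(\Delta\setminus A(f))<\infty$, which is~\cite[Theorem~1.4]{Bergweiler2018}.
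\end{remark}

\begin{remark}\label{r2}
Some condition on $|f|$ is needed in both theorems. For $f(z)=e^z$ we have $L(z)=|z|$, $\rho=1$ and $n(r)=O(r)$, while $I(f)$ has measure zero~\cite[Theorem~7]{Eremenko}. The condition on the components of $F(f)$ is necessary for the second conclusion. Indeed, if one of them is multiply connected, then $F(f)$ contains annuli $\{z\colon r_k<|z|<R_k\}$ with $r_k\to\infty$ and $R_k/r_k\to\infty$, by a theorem of Zheng~\cite{Zheng}. Hence $\Delta\cap F(f)$ has infinite logarithmic area.
\end{remark}

\begin{remark}\label{r3}
The left side of~\eqref{key} is a transfer operator for the metric $|dz|/|z|$, applied to the characteristic function of~$G$. Mayer and Urba\'nski~\cite{Mayer} bound operators of this kind by combining a lower bound for the derivative with uniform estimates of $\sum_{f(z)=w}|z|^{-s}$. Epstein and Rempe-Gillen~\cite[Section~4]{Epstein} relate such sums over preimages to logarithmic area. Ordering the preimages by modulus is the classical way to estimate an exponent of convergence.
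\end{remark}

\begin{remark}\label{r4}
Sixsmith~\cite[Theorem~3.1]{Sixsmith} showed that an escaping orbit along which $L\geq\lambda>1$ lies in $J(f)$ or in multiply connected components of $F(f)$. The corresponding step in~\cite{Bergweiler2018} is modeled on his. Our proof that $T\subset J(f)$ obtains this from the standard estimate for the hyperbolic metric of a simply connected domain. The one-quarter theorem is put to a similar use in~\cite[Theorem~1.3]{BergweilerCui}. Carrying a fixed power through an induction, as at the end of Section~\ref{proofs}, is a device familiar from the work of Rippon and Stallard~\cite{Rippon} on fast escaping points.
\end{remark}

\end{document}
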